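# Natural decompositions of the derived Lie and super-Lie functors over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikhailov decomposed the derived Lie powers $\pi_*L\mathcal L^m(C[n])$ of a shifted complex of abelian groups, up to unnatural isomorphism. He conjectured that this decomposition, and a super-Lie analogue, hold naturally in $C$. We prove the Lie conjecture as stated. We prove the super-Lie conjecture after correcting one index bound, and determine exactly when the correction is needed. We then treat the unshifted groups $\pi_*L\mathcal L^m(C)$, which the conjecture takes as unknown input, and give a natural formula for them, for every $C$, that involves no simplicial constructions.

## 1. Introduction

### 1.1. Notation

Let $\mathsf D$ be the derived category of nonnegatively graded complexes of abelian groups. We represent its objects by complexes of free abelian groups, so its morphisms are chain homotopy classes. Let $K,N$ be the Dold–Kan functors, and put $LF(C)=F(KC)$, as in [DP].

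A *supermodule* is a free $\mathbb Z/2$-graded module $V$ over $\Bbbk=\mathbb Z$ or $\mathbb F_p$. Its tensor algebra $T(V)$ is a Hopf superalgebra with $V$ primitive. Let $\mathcal L(V)\subset T(V)$ be the submodule generated by $V$ under supercommutators and squares of odd elements. Over $\mathbb F_p$, let $R(V)$ be the space of primitives of $T(V)$. A superscript $m$ denotes the part of tensor length, or *weight*, $m$.

For $\epsilon\in\mathbb Z/2$, write $A^\epsilon$ for the module $A$ placed in parity $\epsilon$. For graded $C$, the supermodule $C^\epsilon$ has $C_t$ in parity $t+\epsilon$. For free abelian $A$, put
$$\mathcal L^m_\epsilon(A)=\mathcal L^m(A^\epsilon),\qquad \mathcal N^{m;p}_\epsilon(A)=R^m((A/p)^\epsilon).$$
For $\epsilon=0$ these are the functors $\mathcal L^m,\mathcal N^{m;p}$ of [M]. For $\epsilon=1$ they are $\mathcal L^m_s,\mathcal N_s^{m;p}$. We check this in §7.

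### 1.2. Previous results

The groups $\pi_*L\mathcal L^m_0(C)$ form the $E^1$-term of Curtis's integral lower central series spectral sequence [Cu].

- For $C=\mathbb Z[n]$, their calculation goes back to [S] and [6A]. The theory for restricted Lie algebras over $\mathbb F_p$ is due to [6A], Bousfield–Curtis [BC] and Wellington [W]. See [Ko, FN] for recent work in characteristic $p$.
- Leibowitz [Le] computed the groups for shifted cyclic groups, using free differential graded Lie rings with squares. I rely on the account of this thesis in [M, §7].
- Breen and Mikhailov [BM] gave functorial descriptions for shifted abelian groups when $m\le3$, and partial ones when $m=4$.
- Mikhailov decomposed $\pi_*L\mathcal L_0^m(C[n])$ for all $m,n\ge1$ and all $C$, but unnaturally [M, Theorem 10.1]. He proved naturality when $C$ is a free abelian group [M, Theorem 13.1]. His Main Conjecture [M, §9.2] asserts naturality for all $C$, in both parities.

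I know of no later progress on that conjecture.

### 1.3. Results

Fix a prime $p$. A *word* of length $k\ge1$ is a sequence $w=((s_1,e_1),\dots,(s_k,e_k))$ of integer pairs with $s_j\ge1$, $e_j\in\{0,1\}$, and
$$s_{j+1}\le ps_j-2e_j,\qquad s_{j+1}\equiv ps_j\pmod 2 .$$
Its degree is $|w|=\sum_j((p-1)s_j-e_j)$. Define three finite sets of words of length $k$:

- $\mathcal V^p_k(t,\epsilon)$ consists of those with $s_1\equiv\epsilon\pmod2$ and $s_1-e_1<t$.
- $\mathcal W^p_k(t,\epsilon)\subset\mathcal V^p_k(t,\epsilon)$ consists of those with $e_k=1$.
- $\mathring{\mathcal W}^p_k(t,\epsilon)$ is $\mathcal W^p_k(t,\epsilon)$ with the one-letter word $(t,1)$ removed, if it occurs.

A sum over $m=rp^k$ runs over primes $p$ and integers $k\ge1$ with $p^k\mid m$, unless $p$ has been fixed.

**Theorem A.** *For all $m,n\ge1$, all $q$, and $\epsilon\in\mathbb Z/2$, there is an isomorphism, natural in $C\in\mathsf D$,*
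$$\pi_qL\mathcal L^m_\epsilon(C[n])\cong\pi_{q-nm}L\mathcal L^m_{\epsilon+n}(C)\ \oplus\bigoplus_{m=rp^k}\ \bigoplus_{w\in\mathcal W^p_k(nr,\,r\epsilon)}\pi_{q-nr-|w|}L\mathcal N^{r;p}_{\epsilon+n}(C).$$

For $\epsilon=0$ this is exactly the first half of the Main Conjecture. For $\epsilon=1$ it is the second half with a corrected index bound. The second half as printed holds if and only if $m=1$ or $m$ is a prime power greater than $2$ (§7). These isomorphisms cannot in general be lifted to natural isomorphisms in $\mathsf D$. That already fails for $m=n=2$, $\epsilon=0$, by [M, Proposition 12.1 and its proof].

The next theorem needs no shift. Its ingredients are the chain complex $\mathcal L^m(C^\epsilon)\subset (C^\epsilon)^{\otimes m}$ and the graded vector spaces $h_p=H_*(C/p)$. Fix $m$ and $\epsilon$.

Let $I_*(C)$ be the quotient of $H_*\mathcal L^m(C^\epsilon)$ by the images of all maps $f_*-g_*$, where $f,g:B\to C$ are chain homotopic and $B$ is a finitely generated free complex. Every class comes from a finitely generated subcomplex, so $I_*$ is a functor on $\mathsf D$.

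Choose a chain map $h_p\to C/p$ inducing the identity on homology. Together with the integral Bockstein it gives
$$\partial_p:\mathcal L^m(h_p^\epsilon)_{q+1}\to H_{q+1}(\mathcal L^m(C^\epsilon)/p)\to I_q(C).$$
For $q\ge0$ define the pushout
$$P_q(C)=\Big(I_q(C)\oplus\bigoplus_{p\mid m}R^m(h_p^\epsilon)_{q+1}\Big)\Big/\big\langle\,\partial_pz-z:\ p\mid m,\ z\in\mathcal L^m(h_p^\epsilon)_{q+1}\big\rangle .$$

**Theorem B.** *The maps $\partial_p$ do not depend on the choices. For all $m\ge1$, $q\ge0$ and $\epsilon$, there is an isomorphism, natural in $C\in\mathsf D$,*
$$\pi_qL\mathcal L^m_\epsilon(C)\cong P_q(C)\ \oplus\bigoplus_{m=rp^k}\ \bigoplus_{t\ge1}\ \bigoplus_{\substack{w\in\mathring{\mathcal W}^p_k(t,\,r\epsilon)\\ t+|w|=q}}R^r(h_p^\epsilon)_t .$$
*If $C$ is finitely generated and its differential is divisible by $p$, then $I_*(C)_{(p)}=H_*\mathcal L^m(C^\epsilon)_{(p)}$.*

Theorem B is a natural form of Leibowitz's theorem, for all complexes and both parities. In particular, it describes the whole integral Curtis $E^1$-term functorially. Corollary 4.3 makes the remaining terms of Theorem A explicit.

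The new step in Theorem A is to pass from free abelian groups to arbitrary complexes using cycle representatives that are natural but *not additive* (Lemma 6.1). Sections 2–4 are preparatory, and for $\epsilon=0$ their results are essentially classical [6A, BC, W]. We prove them because we need both parities. No theorem of [M] or [Le] is used in the proofs.

## 2. Free Lie superalgebras and shuffles

### 2.1. Elimination

We recall Lazard's elimination argument. Let $V=V'\oplus V''$. Map $G=T(V')\otimes V''$ to $T(V)$ by
$$a_1\cdots a_l\otimes v\mapsto[a_1,[\dots,[a_l,v]\dots]].$$
This bracket is $a_1\cdots a_lv$ plus words with fewer letters before $v$. Hence multiplication
$$T(G)\otimes T(V')\longrightarrow T(V)\tag{2.1}$$
is unitriangular with respect to the positions of the letters from $V''$, and so is bijective. It is a coalgebra map, since $G$ maps to primitives.

Now let $V=\bigoplus V_i$ be a finite sum, and repeatedly eliminate a summand of least weight. The process is finite in each weight. It produces *basic products* $V_b=V_{i_1}\otimes\dots\otimes V_{i_l}$, mapping to $\mathcal L(V)$ by iterated brackets, and a coalgebra isomorphism
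$$\bigotimes_bT(V_b)\cong T(V)$$
natural in the $V_i$. The primitives of this tensor product are the direct sum of the primitives of its factors.

If each $V_i$ has rank one, then $T(V_b)=\Bbbk[b]$. For even $b$, the primitives of $\Bbbk[b]$ are spanned by $b$ over $\mathbb Z$, and by the $b^{p^i}$ over $\mathbb F_p$. For odd $b$, we have $\Bbbk[b]=\langle1,b\rangle\otimes\Bbbk[b^2]$ as coalgebras, with $b^2$ even and primitive. Put $\mathcal B=\{b\}\cup\{b^2:b\text{ odd}\}$. We obtain the following facts, which extend to infinite rank by filtered colimits.

**(L1)** Over $\mathbb Z$, $\mathcal L(V)$ is the module of primitives. It has basis $\mathcal B$ and is a direct summand of $T(V)$. Consequently $\mathcal L(V)/p=\mathcal L(V/p)$.

**(L2)** Over $\mathbb F_p$, the space $R(V)$ has basis $\mathcal B\cup\{c^{p^i}:c\in\mathcal B\text{ even},\ i\ge1\}$. Since $\operatorname{ad}(c^p)=\operatorname{ad}(c)^p$, we have $[R(V),R(V)]\subset\mathcal L(V)$. By Jacobson's formula for $(x+y)^p$, the map $x\mapsto x^p$ therefore induces a natural linear isomorphism
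$$R^{m/p}(V)_{\rm even}\cong R^m(V)/\mathcal L^m(V).$$
The left side is read as zero if $p\nmid m$.

**(L3)** (Hilton–Milnor.) We have $\mathcal L(\bigoplus V_i)=\bigoplus_b\mathcal L(V_b)$ naturally in the $V_i$, and likewise for $R$. Also
$$\mathcal L(V'\oplus V'')=\mathcal L(V')\oplus\mathcal L(T(V')\otimes V'').$$
In particular, the part linear in $V''$ is $T(V')\otimes V''$.

**(L4)** (Poincaré–Birkhoff–Witt.) Filter $T(V)$ by the number of factors from $\mathcal L(V)$. Then $\operatorname{Sym}(\mathcal L(V))\to\operatorname{gr}T(V)$ is an isomorphism, where $\operatorname{Sym}$ is polynomial on even elements and exterior on odd ones. Indeed, it is onto, and the ordered monomials in $\mathcal B$ with no repeated odd factor form a basis of $T(V)$.

### 2.2. Shuffles

Let $X$ be a simplicial supermodule. We call its given parity *internal*. A chain in $N_tX$ of internal parity $\epsilon$ has *total* parity $t+\epsilon$. For chains, "even" and "odd" refer to total parity.

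Multiply the usual shuffle map on $a\otimes b$ by $(-1)^{\epsilon(a)\deg b}$, where $\epsilon(a)$ is the internal parity. The result is an associative, symmetric chain equivalence $NX\otimes NX'\to N(X\otimes X')$, with the sign rule on the source applied to total parity. It gives a quasi-isomorphism of differential graded algebras
$$\nabla:T(NX)\to NT(X),$$
which is $\Sigma_m$-equivariant in weight $m$.

The primitives of weight $m$ are the common kernel of certain elements of $\mathbb Z[\Sigma_m]$, namely the sums of unshuffles. So $\nabla$ preserves primitives. By (L1),
$$\nabla\mathcal L(NX)\subset N\mathcal L(X)$$
over $\mathbb Z$. The same holds over $\mathbb F_p$, since every complex of vector spaces lifts to a free complex over $\mathbb Z$. We often omit $\nabla$ from the notation.

## 3. Spheres

In this section $\Bbbk=\mathbb F_p$.

### 3.1. Composition and suspension

By a *Lie algebra* we mean a sub-supermodule $\mathfrak g$ of a specified associative superalgebra $U\mathfrak g$, closed under brackets and odd squares. Morphisms are algebra maps preserving these submodules. We take $U\mathcal L(V)=T(V)$.

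Let $S(t,\epsilon)=K(\Bbbk[t])$, with internal parity $\epsilon$ and fundamental cycle $\iota$. For $t\ge1$ there is an exact sequence
$$0\to S(t-1,\epsilon)\to D(t,\epsilon)\to S(t,\epsilon)\to0,\tag{3.1}$$
where $ND(t,\epsilon)$ is the contractible complex $\Bbbk\xrightarrow{=}\Bbbk$ in degrees $t,t-1$.

Let $\mathfrak g$ be a simplicial Lie algebra. A cycle $x\in N_t\mathfrak g$ of internal parity $\epsilon$ determines a map $\mathcal LS(t,\epsilon)\to\mathfrak g$. Write $x\circ\theta$ for the image of a cycle $\theta$. This construction is strictly natural on cycles. It passes to homotopy classes, because functors preserve simplicial homotopies.

Suppose $\mathfrak a\to\mathfrak c\to\mathfrak g$ has zero composite and $\pi_*\mathfrak c=0$. Define $\Sigma:\pi_j\mathfrak a\to\pi_{j+1}\mathfrak g$ by writing a cycle as $dc$ in $N\mathfrak c$ and taking the image of $c$. For $\mathcal L$ applied to (3.1), this is the usual suspension. That suspension is defined integrally, so it commutes up to sign with the mod $p$ Bockstein $\beta$. A chain $c$ with $dc=x$ defines a map from such a universal sequence to the given one. Hence
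$$\Sigma(x\circ\theta)=\Sigma x\circ\Sigma\theta.\tag{3.2}$$

Let $s\ge1$ and $S=S(s,s)$, so that $\iota$ is even. The cycle $\iota^p$ lies in $N_{ps}R^p(S)$. By (L2), the quotient $R^p(S)/\mathcal L^p(S)$ is $S$ or $0$, and so has no normalized chains in degree $ps$. Thus $\iota^p\in N\mathcal L^p(S)$. Put
$$\mu_s=[\iota^p]\in\pi_{ps}\mathcal L^p(S),\qquad\lambda_s=\beta\mu_s .$$

We claim that $\lambda_s\ne0$. Otherwise $\mu_s$ lifts modulo $p^2$. The image of a lift generates $\pi_{ps}(K(\mathbb Z[s])^{\otimes p}/p^2)=\mathbb Z/p^2$, on which $\Sigma_p$ acts trivially because $\iota$ is even. The sum of the $p$ unshuffles of type $(1,p-1)$ kills $\mathcal L^p$, but acts on this group as multiplication by $p$. This is a contradiction.

### 3.2. A comparison lemma

Call $\mathfrak g$ *PBW* if it is graded by positive weights, generates $U\mathfrak g$, and satisfies $\operatorname{Sym}(\mathfrak g)\cong\operatorname{gr}U\mathfrak g$. For a weight-preserving map $f:\mathfrak a\to\mathfrak b$ of simplicial PBW algebras, put
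$$\operatorname{Tor}(f)=\operatorname{Tor}^{NU\mathfrak a}(\Bbbk,NU\mathfrak b).$$

**Lemma 3.1.** *If a commutative square $f\to f'$ induces an isomorphism on $\operatorname{Tor}$, it induces a quasi-isomorphism of the mapping cones of $f$ and $f'$.*

*Proof.* By Eilenberg–Zilber, $\operatorname{Tor}(f)$ is the homotopy of the diagonal bar construction $B$, with $B_q=(U\mathfrak a_q)^{\otimes q}\otimes U\mathfrak b_q$. Its PBW filtration is finite in each weight. The associated graded is $\operatorname{Sym}(Q)$, where $Q_q=\mathfrak a_q^{\oplus q}\oplus\mathfrak b_q$ is the bar model of the cone of $f$.

In weight $m>0$, $Q$ is a subobject of $B$. The quotient is filtered by the weight $m$ parts of $\operatorname{Sym}^l(Q)$ for $l\ge2$, which depend only on the parts of $Q$ of weight less than $m$. Weak equivalences of simplicial vector spaces are homotopy equivalences, so $\operatorname{Sym}^l$ preserves them. Induction on $m$ and the five lemma finish the proof. ∎

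We use the lemma as follows. Take $\mathfrak a\to\mathfrak c\to\mathfrak g$ as in the definition of $\Sigma$, and a map $\mathfrak b\to\mathfrak g$. Complete the square with the zero map $\mathfrak a\to\mathfrak b$. On homotopy, the map of cones factors as $\pm\Sigma$ followed by $\pi_*\mathfrak g\to\pi_*\operatorname{Cone}(\mathfrak b\to\mathfrak g)$. Therefore
$$\operatorname{Tor}(\mathfrak a\to\mathfrak c)\xrightarrow{\cong}\operatorname{Tor}(\mathfrak b\to\mathfrak g)\quad\Longrightarrow\quad\pi_{*-1}\mathfrak a\oplus\pi_*\mathfrak b\xrightarrow{\cong}\pi_*\mathfrak g.\tag{3.3}$$

### 3.3. The calculation

Put $\Pi_t=\pi_*\mathcal LS(t,t)$. Note that $\Pi_0=\Bbbk\iota$.

**Proposition 3.2.** *For $t\ge1$ there are the following decompositions, in which all indicated maps are injective:*

*(a)* $\pi_*\mathcal LS(t,t+1)=\Sigma\Pi_{t-1}\ \oplus\ \iota^2\circ\Pi_{2t}$.

*(b)* $\Pi_t=\Sigma^2\Pi_{t-2}\ \oplus\ \lambda_t\circ\Sigma\Pi_{pt-2}\ \oplus\ \mu_t\circ\Pi_{pt}$, *where $\Sigma^2\Pi_{-1}$ means $\Bbbk\iota$.*

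The proof imitates the James and Toda fibrations. The elements $u_i$ and $\sigma$ below come from Cohen–Moore–Neisendorfer [CMN].

*Proof.* Write (3.1) as $X\to D\to Y$, with $ND=\langle y,x\rangle$ and $dy=x$. The algebra $T(x,y)$ has homology $\Bbbk$, and so does its semifree left $T(x)$-submodule $T(x)\oplus T(x)y$. For either parity it follows that
$$\operatorname{Tor}(\mathcal LX\to\mathcal LD)=\langle1,y\rangle.\tag{3.4}$$
If $y$ is odd, this maps isomorphically to $\Bbbk\otimes_{\Bbbk[y^2]}\Bbbk[y]$. Then (3.3) gives (a).

Now let $y$ be even.

*Step 1: an auxiliary Lie algebra.* Let $\mathfrak o=\ker(\mathcal LD\to\mathcal LY)$. Let $\mathfrak j\subset\mathcal LD$ and $U\mathfrak j\subset T(D)$ be generated by the elements of $\mathfrak o$ of weight less than $p$. Splitting (3.1) in each simplicial degree, (2.1) and (L3) show that both are levelwise free on
$$G=\bigoplus_{0<i<p}Y^{\otimes(i-1)}\otimes X .$$
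In particular $\mathfrak j$ is PBW. The indecomposables of $U\mathfrak j$ are isomorphic to $G$ as a simplicial module. Indeed, the bracket map $D^{\otimes(i-1)}\otimes X\to\mathfrak j$ is simplicial, and it lands in $[\mathfrak o,\mathfrak o]$ as soon as a second entry lies in $X$.

Put $u_i=\operatorname{ad}(y)^{i-1}x$. Over $\mathbb Z$ we have
$$d(y^i)=\sum_{a=1}^i\binom iau_ay^{i-a},\qquad du_i=\sum_{a=1}^{i-1}\binom iau_au_{i-a}.\tag{3.5}$$
The first identity follows by induction from $yu_a=u_{a+1}+u_ay$. Rationally it says $d(e^y)=\omega e^y$, with $\omega=\sum u_i/i!$. Applying $d$ gives $d\omega=\omega^2$, which is the second identity.

Thus $J=T(u_1,\dots,u_{p-1})$ is a differential graded subalgebra of $T(x,y)$, and $\nabla$ maps it to $NU\mathfrak j$. This map is a quasi-isomorphism. To see this, filter $J$ and $U\mathfrak j$ by powers of their augmentation ideals. The $u_i$ map to a basis of $\pi_*G$, so the Künneth theorem applies to the associated graded.

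*Step 2: comparing $\mathfrak j$ with $\mathcal LY$.* By (2.1) and (3.5), $M=\bigoplus_{0\le i<p}Jy^i$ is a semifree $J$-submodule of $T(x,y)$. Give each $u_i$ and each $y^i$ with $i>0$ length one. The differential does not decrease length. Its length-preserving part sends $ay^i$ to $\pm au_i$ for $a\in J$ and $i>0$, and vanishes on $J$. This part is acyclic in positive weights, so $H_*M=\Bbbk$. Hence
$$\operatorname{Tor}(\mathfrak j\to\mathcal LD)=\Bbbk\otimes_JM=\langle1,y,\dots,y^{p-1}\rangle .$$
This maps isomorphically to $\Bbbk\otimes_{\Bbbk[y^p]}\Bbbk[y]$. By (3.3),
$$\Pi_t=\Sigma\pi_*\mathfrak j\ \oplus\ \mu_t\circ\Pi_{pt}.\tag{3.6}$$

*Step 3: computing $\pi_*\mathfrak j$.* For $i<p$ put $v_i=u_i/i!$, so that $dv_i=\sum_av_av_{i-a}$. Then $J$ is the cobar complex computing $\operatorname{Ext}_{\Bbbk[\xi]/\xi^p}(\Bbbk,\Bbbk)$, the mod $p$ cohomology ring of a cyclic group of order $p$. This ring is one-dimensional in each cohomological degree, and multiplication by a nonzero class of degree two is injective [CE, Ch. XII]. Here cohomological degree is length in the $v_i$.

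The element $\sigma=\sum_{a=1}^{p-1}v_av_{p-a}$ is a cycle of length two. It is not a boundary, since $J$ has no generator of weight $p$. So $H_*J$ is free over $\Bbbk[\sigma]$ on $1$ and $x$.

For odd $p$ we have $\sigma=\sum_{a<p/2}[v_a,v_{p-a}]$, and for $p=2$ we have $\sigma=x^2$. Thus $\sigma$ is an even cycle in $N_{pt-2}\mathfrak j$. The resulting map $\mathcal LS(pt-2,pt)\to\mathfrak j$ has $\operatorname{Tor}=\langle1,x\rangle$.

If $t\ge2$, apply (3.3) and (3.4) to $\mathcal LS(t-2,t)\to\mathcal LD(t-1,t)\to\mathfrak j$, where the last map factors through $\mathcal LX$. This gives
$$\pi_*\mathfrak j=\Sigma\Pi_{t-2}\ \oplus\ \sigma\circ\Pi_{pt-2}.$$
If $t=1$, then $X=\Bbbk x$ is constant and odd. Killing all weights at least two maps $\mathfrak j$ to the PBW algebra $\Bbbk x\subset\Lambda(x)$. Lemma 3.1, with target $f'=(0\to\Bbbk x)$, gives $\pi_*\mathfrak j=\Bbbk x\oplus\sigma\circ\Pi_{p-2}$.

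By (3.2) and (3.6), we have proved (b) with $\Sigma\sigma$ in place of $\lambda_t$. The weight $p$ part of $\Sigma^2\Pi_{t-2}$ lies in degrees at most $p(t-2)+2<pt-1$. So $\Sigma\sigma$ spans the part of $\Pi_t$ of weight $p$ and degree $pt-1$. Hence $\lambda_t$ is a nonzero multiple of $\Sigma\sigma$, and (b) follows. ∎

## 4. Operations and the mod $p$ answer

We keep $p$ fixed. Let $x\in\pi_t\mathfrak g$ have internal parity $\epsilon$. For $1\le s\le t$ with $s\equiv\epsilon\pmod 2$, put
$$x\cdot(s,0)=x\circ\Sigma^{t-s}\mu_s,\qquad x\cdot(s,1)=x\circ\Sigma^{t-s}\lambda_s .$$
The operation $(s,e)$ raises degree by $(p-1)s-e$. It multiplies weight and internal parity by $p$. Note that $x\cdot(t,0)=x^p$.

For a word $w$ with $s_1\le t$ and $s_1\equiv\epsilon$, define $xw$ by applying its letters in order. Let $t_j$ be the degree of the class on which the $j$th letter acts. The inequalities defining a word give $s_j\le t_j$, so $xw$ is defined. Moreover
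$$s_j-e_j<t_j\quad\Longrightarrow\quad s_{j+1}\le ps_j-2e_j<t_{j+1}.\tag{4.1}$$

**Lemma 4.1.** *For $w\in\mathcal V^p_k(t,\epsilon)$, the operation $x\mapsto xw$ is additive.*

*Proof.* By (4.1), it suffices to treat composition with $\theta\in\pi_*\mathcal L^p(S)$, where $S=S(t,\epsilon)$ and $\theta$ is either a suspension or $\lambda_t$. The deviation from additivity factors through the image of $\theta$ in the homotopy of the cross-effect $\mathcal L^p(S|S)$.

Suspension is zero for the functor $X\mapsto\mathcal L^p(X|X)$. Indeed, write (3.1) as $S'\to D\to S$. A cycle of $\mathcal L^p(S'|S')$ bounds in the contractible object $\mathcal L^p(S'|D)$, which maps to zero in $\mathcal L^p(S|S)$. This handles suspensions.

Since $p$ is prime, (L3) shows that $\mathcal L^p(S|S)$ is a sum of copies of $S^{\otimes p}$. Its homotopy lies in degree $pt$, whereas $\lambda_t$ has degree $pt-1$. ∎

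Let $h=H_*(C/p)$. A chain map $h\to C/p$ inducing the identity is a homotopy equivalence, unique up to homotopy. So $\pi_*(L\mathcal L_\epsilon(C)/p)=\pi_*\mathcal L((Kh)^\epsilon)$, naturally in $C$.

By (L2) and the identity $x^p=x\circ\iota^p$, the map $\nabla$ sends elements of $R(h^\epsilon)$ of positive degree to cycles of $N\mathcal L((Kh)^\epsilon)$.

**Proposition 4.2.** *For $q>0$, the maps $x\mapsto x$ and $x\mapsto xw$ give a natural isomorphism*
$$R^m(h^\epsilon)_q\ \oplus\bigoplus_{m=rp^k}\ \bigoplus_{t\ge1}\ \bigoplus_{\substack{w\in\mathcal V^p_k(t,\,r\epsilon)\\t+|w|=q}}R^r(h^\epsilon)_t\ \xrightarrow{\ \cong\ }\ \pi_q(L\mathcal L^m_\epsilon(C)/p).$$
*In degree zero the target is $\mathcal L^m(h^\epsilon)_0$.*

*Proof.* The degree zero statement holds because $Kh$ is the sum of the constant object $h_0$ and an object that vanishes in simplicial degree zero. The displayed map is natural, and it is additive by Lemma 4.1.

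To prove bijectivity, assume that $h$ is finite-dimensional and choose a homogeneous basis. By (L3), both sides split compatibly over basic products. Each basic product of spheres is homotopy equivalent, by $\nabla$, to a sphere. Those of degree zero contribute only to $\pi_0$. So we may assume $h=\Bbbk\iota$, in degree $t\ge1$.

Suppose $\iota$ is even. Apply Proposition 3.2(b) and (3.2), by induction on weight and then on $t$. They show that $\Pi_t$ has a basis consisting of $\iota$ and all $\iota w$ with $s_1\le t$ and $s_1\equiv t$. The three summands correspond to $s_1\le t-2$, first letter $(t,1)$, and first letter $(t,0)$.

Remove from $w$ its longest initial string $(t,0),(pt,0),\dots,(p^{a-1}t,0)$. This string sends $\iota$ to $\iota^{p^a}$. What remains is either empty or an arbitrary word in some $\mathcal V^p_k(p^at,p^at)$. The $\iota^{p^a}$ form a basis of $R(h^\epsilon)$, so this is the assertion.

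If $\iota$ is odd, $R(h^\epsilon)$ has basis $\iota$ and the $\iota^{2p^a}$. The assertion follows from the even case and Proposition 3.2(a). ∎

**Corollary 4.3.** *We have $\pi_0L\mathcal N^{m;p}_\epsilon(C)=R^m(h^\epsilon)_0$. For $q>0$, naturally in $C$,*
$$\pi_qL\mathcal N^{m;p}_\epsilon(C)\cong\pi_q(L\mathcal L^m_\epsilon(C)/p)\ \oplus\bigoplus_{\substack{m=rp^k\\ r\epsilon\text{ even}}}\pi_q(L\mathcal L^r_\epsilon(C)/p).$$

*Proof.* Degree zero is as before. Apply the exact sequence
$$0\to\mathcal L^m\to R^m\to R^{m/p}_{\rm even}\to0$$
of (L2) levelwise to $(Kh)^\epsilon$. The map $x\mapsto x^p$ is a natural section of pointed simplicial sets. It therefore induces a natural additive section on $\pi_q$ for every $q>0$. Now induct on $m$. ∎

## 5. Proof of Theorem B

Write $\delta$ for the integral Bockstein, so that $\beta$ is its reduction modulo $p$.

**Lemma 5.1.** *Let $X$ be a simplicial supermodule over $\mathbb Z$, and let $x,x'\in\pi_*(\mathcal L(X)/p)$ be homogeneous, with $\deg x=t$. Whenever the operations are defined:*

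1. $\beta(x\cdot(s,0))=\pm\,x\cdot(s,1)$ *for $s<t$;*
2. $\beta(x^p)=x\cdot(t,1)+c\operatorname{ad}(x)^{p-1}\beta x$ *for some $c\in\mathbb F_p$;*
3. $[x',x\cdot(t,1)]=0$.

*Proof.* Lift $x$ to an integral chain $\tilde x$, with $d\tilde x=p\tilde v$. For (1) and (2), naturality lets us assume $NX=(\mathbb Z\tilde x\xrightarrow{p}\mathbb Z\tilde v)$.

Levelwise, $X=S\oplus S'$, with $S=K(\mathbb Z[t])$ and $S'=K(\mathbb Z[t-1])$. Its face maps differ from those of the direct sum by $p$ times maps from $S$ to $S'$. So the unnormalized differential of $\mathcal L^p(X)$ is congruent modulo $p^2$ to $d'+pd''$. Here $d'$ is the differential for the direct sum, and $d''$ raises the number of letters from $S'$ by one.

For $\theta\in\pi_j\mathcal L^p(S/p)$, the difference $\beta(x\circ\theta)-x\circ\beta\theta$ therefore lies in the part linear in $S'$. By (L3), this part is $(S^{\otimes(p-1)}\otimes S')/p$. Its homotopy is spanned by $\operatorname{ad}(x)^{p-1}\beta x$, in degree $pt-1$. Take $\theta=\Sigma^{t-s}\mu_s$, which has degree less than $pt$ when $s<t$. This gives (1) and (2).

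For (3), put $t'=\deg x'$ and use the universal example over $\mathbb F_p$, a sum of two spheres. The bracket lies in the part of weight $p$ in $x$ and linear in $x'$. By (L3), that part has homotopy only in degree $pt+t'$. The bracket has degree $pt+t'-1$. ∎

For a word $w$ with $e_k=1$, let $w^\flat$ be obtained by changing $e_k$ to $0$. The map $w\mapsto w^\flat$ is a bijection from $\mathring{\mathcal W}^p_k(t,\epsilon)$ onto the set of words in $\mathcal V^p_k(t,\epsilon)$ with $e_k=0$.

Since $\pi_*L\mathcal L^m_\epsilon$ is homotopy invariant, $\nabla$ induces a natural map $\nabla_*:I_q(C)\to\pi_qL\mathcal L^m_\epsilon(C)$. For any choice in the definition of $\partial_p$, we have
$$\nabla_*\partial_pz=\delta z\qquad\text{for }z\in\mathcal L^m(h_p^\epsilon).\tag{5.1}$$

**Proposition 5.2.** *The map $\nabla_*$ is injective. For $q\ge0$, the maps $x\mapsto\delta x$ and $x\mapsto\delta(xw^\flat)$ induce an isomorphism*
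$$\bigoplus_{p\mid m}(R^m/\mathcal L^m)(h_p^\epsilon)_{q+1}\ \oplus\bigoplus_{m=rp^k}\ \bigoplus_{t\ge1}\ \bigoplus_{\substack{w\in\mathring{\mathcal W}^p_k(t,\,r\epsilon)\\t+|w|=q}}R^r(h_p^\epsilon)_t\ \xrightarrow{\ \cong\ }\ \operatorname{coker}\nabla_* .$$

*Proof.* The maps are well-defined natural homomorphisms, by (5.1) and Lemma 4.1. Every term commutes with the filtered union of the finitely generated subcomplexes of $C$. So assume that $C$ is finitely generated. It suffices to prove the assertions after localization at an arbitrary prime $p$.

*Reduction to a differential divisible by $p$.* By elementary divisors, $C=C'\oplus C''$, where the differential of $C'$ is divisible by $p$, and $C''$ is a sum of shifted complexes $\mathbb Z\xrightarrow{a}\mathbb Z$ with $p\nmid a$. Choose an integer $c$ divisible by $p$ and congruent to $1$ modulo each such $a$. Then $1\oplus c$ is homotopic to the identity of $C$.

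On the part of $\mathcal L^m(C^\epsilon)$ or $\mathcal L^m_\epsilon(KC)$ with $i$ letters from $C''$, this endomorphism acts as $c^i$. For $i>0$, the number $1-c^i$ is a $p$-local unit. So these parts contribute nothing to $I_*(C)_{(p)}$ or to $\pi_*L\mathcal L^m_\epsilon(C)_{(p)}$. Also $C'$ and $C$ have the same mod $p$ homology. We may therefore replace $C$ by $C'$, so that $h=h_p=C/p$.

*The Bockstein.* By Proposition 4.2, $\nabla$ embeds
$$\mathfrak l:=\mathcal L(h^\epsilon)=H_*(\mathcal L(C^\epsilon)/p)$$
in $\pi_*(L\mathcal L_\epsilon(C)/p)$. The image is stable under $\beta$, since $\nabla$ is an integral chain map. Use the bases of (L2). By the same proposition, a basis in weight $m$ modulo $\mathfrak l$ consists of the members of the following pairs:

- $(xw^\flat,\ xw)$, where $x$ is a basis element of $R^r(h^\epsilon)_t$ and $w\in\mathring{\mathcal W}^p_k(t,r\epsilon)$;
- $(x^p,\ x\cdot(t,1))$, where $x$ is an even basis element of $R^{m/p}(h^\epsilon)$ of degree $t>0$.

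We claim that $\beta$ takes the first member of each pair to the second, up to sign and modulo $\mathfrak l$. For the first kind, this follows from (4.1) and Lemma 5.1(1).

For the second kind, write $x=b^{p^i}$ with $b\in\mathcal B$, and induct on $i$. By Lemma 5.1(2), we need $\operatorname{ad}(x)^{p-1}\beta x\in\mathfrak l$. If $i=0$, then $\beta x\in\mathfrak l$. If $i>0$, induction gives $\beta x\in b^{p^{i-1}}\cdot(t/p,1)+\mathfrak l$. In both cases Lemma 5.1(3) and the inclusion $[R,R]\subset\mathcal L$ give what we need. The claim follows.

*Conclusion.* For each first member $z$, choose an integral chain $\tilde z$ lifting a representing cycle. The chains $\tilde z$ and $d\tilde z/p$ define a chain map from a Moore complex $M_z=(\mathbb Z\xrightarrow{p}\mathbb Z)$, placed in degrees $\deg z$ and $\deg z-1$. By the claim,
$$\mathcal L^m(C^\epsilon)\oplus\bigoplus_zM_z\longrightarrow N\mathcal L^m_\epsilon(KC)$$
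is an isomorphism on mod $p$ homology. Both complexes are finitely generated and free, so it is an isomorphism on $p$-local homology.

In particular, $H_*\mathcal L^m(C^\epsilon)_{(p)}$ injects into the target. It therefore equals its quotient $I_*(C)_{(p)}$. The localized cokernel is an $\mathbb F_p$-vector space with basis the classes $\delta z$. This proves the proposition. ∎

*Proof of Theorem B.* Since $\nabla_*$ is injective, (5.1) shows that $\partial_p$ is independent of choices and natural. By (5.1) again, $\nabla_*$ and $\delta$ define a natural map $P_q(C)\to\pi_qL\mathcal L^m_\epsilon(C)$. On the summand indexed by $w$, use $x\mapsto\delta(xw^\flat)$.

By construction there is an exact sequence
$$0\to I_q(C)\to P_q(C)\to\bigoplus_{p\mid m}(R^m/\mathcal L^m)(h_p^\epsilon)_{q+1}\to0 .$$
Proposition 5.2 and the five lemma show that the combined map is an isomorphism. The last assertion of the theorem was established in the proof of that proposition. ∎

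## 6. Proof of Theorem A

**Lemma 6.1.** *Let $F$ be a functor from free abelian groups to chain complexes concentrated in a fixed finite range of degrees, with $F(0)=0$. Suppose that for every $j$ the projection from cycles to homology,*
$$Z_jF(A)\to H_jF(A),$$
*has a natural section as a map of sets. Then, naturally in the levelwise free simplicial abelian group $X$, there is an isomorphism of groups*
$$H_q\operatorname{Tot}F(X)\cong\bigoplus_j\pi_{q-j}\big((H_jF)(X)\big).$$

*Proof.* Naturality for $0\to A$ shows that the sections preserve zero. Applied levelwise, they give pointed simplicial maps $(H_jF)(X)\to(Z_jF)(X)$. A pointed map induces a homomorphism on $\pi_i$ for $i\ge1$. So $\pi_i(Z_jF)(X)\to\pi_i(H_jF)(X)$ has a natural *additive* section for $i\ge1$.

Let $F_{\ge j}\subset F$ be the good truncation, with $Z_jF$ in degree $j$. There are chain maps $(Z_jF)[j]\to F_{\ge j}\to(H_jF)[j]$. Hence
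$$H_{i+j}\operatorname{Tot}F_{\ge j}(X)\longrightarrow\pi_i(H_jF)(X)\tag{6.1}$$
has a natural additive section for $i\ge1$.

The quotient $F_{\ge j}/F_{\ge j+1}$ is quasi-isomorphic to $(H_jF)[j]$, so (6.1) belongs to a long exact sequence. For $i=0$, the map (6.1) is an isomorphism, because $\operatorname{Tot}F_{\ge j+1}(X)$ vanishes below degree $j+1$. For $i<0$ both sides vanish. The long exact sequence therefore breaks into naturally split short exact sequences
$$0\to H_q\operatorname{Tot}F_{\ge j+1}(X)\to H_q\operatorname{Tot}F_{\ge j}(X)\to\pi_{q-j}(H_jF)(X)\to0 .$$
Descending induction on $j$ finishes the proof. ∎

*Proof of Theorem A.* For free abelian $A$, put
$$E(A)=N\mathcal L^m_\epsilon(K(A[n]))=N\mathcal L^m_\epsilon(A\otimes K(\mathbb Z[n])).$$
This is a free complex concentrated in degrees $0,\dots,nm$.

*The homology of $E$.* Apply Proposition 5.2 to $A[n]$. The complex $\mathcal L^m(A[n]^\epsilon)$ is $\mathcal L^m_{\epsilon+n}(A)$, placed in degree $nm$. It injects into the homotopy of the tensor power, so it equals $I_*(A[n])$. Also $R^r(h_p^\epsilon)$ is $\mathcal N^{r;p}_{\epsilon+n}(A)$, placed in degree $nr$. All terms of the cokernel lie in degrees less than $nm$. Thus
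$$\nabla:\mathcal L^m_{\epsilon+n}(A)\xrightarrow{\cong}H_{nm}E(A).\tag{6.2}$$

When $m=rp$, (L2) identifies $R^m/\mathcal L^m$ with $R^r_{\rm even}$ through $x\mapsto x^p=x\cdot(nr,0)$. This term occurs exactly when $nr\equiv r\epsilon\pmod2$, so it supplies the omitted word $(nr,1)$. For $j\ne nm$ we obtain a natural isomorphism
$$\bigoplus_{m=rp^k}\ \bigoplus_{\substack{w\in\mathcal W^p_k(nr,\,r\epsilon)\\nr+|w|=j}}\mathcal N^{r;p}_{\epsilon+n}(A)\xrightarrow{\cong}H_jE(A),\qquad x\mapsto\delta(xw^\flat).\tag{6.3}$$

*Natural cycles.* A cycle representing an integral Bockstein usually depends on a choice of lift. We remove that choice by replacing $E$ with
$$F(A)=E(A)\otimes[\mathbb Q\to\mathbb Q/\mathbb Z],$$
where $\mathbb Q$ is in degree $0$ and $\mathbb Q/\mathbb Z$ is in degree $-1$. The natural map $E\to F$ is a quasi-isomorphism. A cycle $c\in E_{j+1}(A)/p$ gives a cycle
$$c\otimes\tfrac1p\in E_{j+1}(A)\otimes\mathbb Q/\mathbb Z\subset F_j(A).$$
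This cycle represents $\delta[c]$, up to a sign depending only on $j$. To see this, lift $c$ to $\tilde c$ and take the boundary of $\tilde c\otimes\frac1p\in E_{j+1}(A)\otimes\mathbb Q$.

For each $w$ in (6.3), fix once and for all a cycle $\theta_w\in N\mathcal L^{p^k}S(nr,r\epsilon)$ representing $\iota w^\flat$. For $x\in\mathcal N^{r;p}_{\epsilon+n}(A)$, the element $\nabla x$ is a cycle, not merely a homology class. Therefore
$$x\longmapsto\pm(\nabla x\circ\theta_w)\otimes\tfrac1p$$
is a strictly natural map of sets into $Z_jF(A)$, and its value represents $\delta(xw^\flat)$. Summing over the components of (6.3) gives a natural section of $Z_jF\to H_jF$. For $j=nm$, use (6.2).

*Conclusion.* Lemma 6.1 applies to $F$. Take $X=KC$. By the Eilenberg–Zilber–Cartier theorem [DP], $\operatorname{Tot}E(X)$ is naturally quasi-isomorphic to $N\mathcal L^m_\epsilon(X\otimes K(\mathbb Z[n]))$. The simplicial group $X\otimes K(\mathbb Z[n])$ is naturally a free model of $C[n]$. Hence
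$$\pi_qL\mathcal L^m_\epsilon(C[n])\cong\bigoplus_j\pi_{q-j}L(H_jE)(C).$$
Substituting (6.2) and (6.3) gives the formula. The isomorphism is natural for chain maps of free complexes, and both sides are homotopy invariant. So it is natural on $\mathsf D$. ∎

## 7. Comparison with Mikhailov's conjecture

**The functors.** In [M], $\mathcal L_s(A)$ and $\mathbb L(C)$ are free graded Lie rings with squares, defined by generators and relations. They map onto our $\mathcal L_1(A)$ and $\mathcal L(C^0)$.

Suppose such a ring is generated by $y$ and $V''$. Its defining identities show that the subring generated by all $\operatorname{ad}(y)^jV''$ is stable under $\operatorname{ad}(y)$. They also show that $y$, together with its square if $y$ is odd, spans a subring. The sum of these two subrings is closed under the operations, so it is the whole ring. Iterating as in §2.1, the free ring is spanned by $\mathcal B$. By (L1), both surjections are isomorphisms.

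The functors $\mathcal N_s^{m;p}$ and $\mathcal N^{m;p}$ are defined in [M, §9.1] as the cycles of next-to-top degree in $\mathbb L^m(D)/p$. Here $D=(A\xrightarrow{=}A)$ has its top term $Y$ in degree $1$ or $2$, respectively.

Since $T^m(D/p)$ is acyclic, each of its next-to-top cycles is $du$ for a unique $u\in T^m(Y/p)$. The differential is also injective on the top degree of the weight $m$ part of $T(D/p)^{\otimes2}$. So $du$ is primitive if and only if $u$ is. By (L2), a primitive that is linear in the bottom term of $D$ lies in $\mathcal L(D/p)$. Thus $d$ identifies $R^m(Y/p)$ with Mikhailov's functor.

**The Lie formula.** Consider words with all $s_j$ even. For odd $p$, write $(2i,1)$ as $\lambda_i$ and $(2i,0)$ as $\mu_i$, now using the indexing of [M]. For $p=2$, write $(s,e)$ as the integer $i=s-e$. In either case call $i$ the *index* of the letter.

Our inequalities become $i_{j+1}\le pi_j-e_j$ for odd $p$, and $i_{j+1}\le2i_j$ for $p=2$. The set $\mathcal W^p_k(t,0)$ becomes Mikhailov's $\overline{\mathcal W}^{(p)}_{t,k}$, and $|w|$ becomes his $d(w)$. So Theorem A for $\epsilon=0$ is the natural isomorphism
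$$\pi_qL\mathcal L^m(C[n])\cong\pi_q\mathcal E^m(C,n)$$
of the Main Conjecture.

**The super-Lie formula.** Let $m=rp^k$. The substitution $s'_j=s_j+rp^{j-1}$ is a bijection
$$\mathcal W^p_k(nr,r)\longrightarrow\{w'\in\mathcal W^p_k((n+1)r,0):\ s'_k>m/p\}.$$
For surjectivity, note that $s_k>0$ and $s_{j+1}\le ps_j$ force every $s_j>0$. Moreover $nr+|w|=(n+1)r+|w'|-m$.

Theorem A for $\epsilon=1$ therefore has the summands and shifts of Mikhailov's $\widetilde{\mathcal E}^m(C,n)$. Only the bound on the last index $i$ of $w'$ differs. With $p^v$ the exact power of $p$ dividing $m$, the bounds are:

| | Printed in [M] | Theorem A |
|---|---|---|
| $p$ odd | $i>(p^{v-1}-1)/2$ | $i>m/(2p)$ |
| $p=2$ | $i>2^{v-1}$ | $i\ge m/2$ |

These agree when $m>2$ is a prime power; for $p=2$, recall that $i$ is odd. For $m=2$, the printed bound omits the word of index $1$, although the examples in [M] include it.

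If $m>1$ is not a prime power, choose an odd prime $p\mid m$. The printed index set at $p$ then strictly contains ours, because it also admits the one-letter word of index $p^{v-1}$.

In both exceptional cases, take $C=\mathbb Z^2[m]$. Each $\mathcal N$-summand then lies in positive degrees, and its total homotopy is finite and nonzero by Proposition 4.2 and Corollary 4.3. So the two formulas give $p$-torsion subgroups of different orders. The printed super-Lie formula thus holds exactly when $m=1$ or $m$ is a prime power greater than $2$, and the corrected formula holds naturally for every $m$.
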